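\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}

\numberwithin{equation}{section}

\title[The Landau equation with hard potentials and irregular data]{An elementary construction of smooth solutions to the Landau equation with hard potentials and irregular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snelson and Taylor proved that the inhomogeneous Landau equation with hard potentials or Maxwell molecules has a local smooth solution when the initial data is bounded, decays sub-exponentially in velocity, and satisfies a mild positivity condition. We give a short, self-contained proof of this theorem, based on the maximum principle and $L^2$ energy estimates. It uses no earlier existence theorem for the Landau equation, and neither De Giorgi's method nor Schauder estimates. Smoothing follows by comparing two exponents: a velocity derivative of the solution costs one third of a spatial derivative, while the coefficients, which are velocity averages, gain one half. The proof also removes the additional hypotheses that were needed at the endpoints $\gamma=0$ and $\gamma=1$.
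\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem for the Landau equation
\begin{equation}\label{e:main}
\partial_t f + v\cdot \nabla_x f = Q(f,f),
\end{equation}
which governs the density $f(t,x,v)\geq 0$ of a plasma in position $x\in\R^3$ and velocity $v\in\R^3$. The collision term is
\[
Q(f,f) = \nabla_v\cdot\int_{\R^3} A(v-w)\,[f(w)\nabla f(v) - f(v)\nabla f(w)]\dd w,
\qquad A(z) = a_\gamma |z|^\gamma\left(|z|^2 I - z\otimes z\right),
\]
with $a_\gamma>0$. We take $\gamma\in[0,1]$, which covers hard potentials ($\gamma>0$) and Maxwell molecules ($\gamma=0$).

In this range, Snelson and Taylor \cite{ST} constructed smooth solutions from large initial data that is merely measurable and may contain vacuum regions. They start from the solutions of Chaturvedi \cite{Chaturvedi}, which are built in a hierarchy of weighted $H^{10}$ norms. They prove upper bounds for these solutions, and spread lower bounds by alternating two barrier lemmas. To continue the solutions and pass to the limit, they apply the Gaussian bounds and the smoothing theorem of \cite{Snelson}. That theorem rests in turn on the kinetic De Giorgi theory of \cite{GIMV}, the change of variables of \cite{CSS}, and the Schauder estimates of \cite{HS}.

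Our purpose is to prove their existence theorem without any of these results. The only tools that we quote are the Gagliardo--Nirenberg inequalities, Schauder's fixed point theorem, and the $L^2$ theory of linear uniformly parabolic equations.

\subsection{Main result}

As in \cite{ST}, the data is periodic in $x$. We write $\T^3$ for the corresponding torus, $\Omega = \T^3\times\R^3$, and $\vv = \sqrt{1+|v|^2}$. The space $\cS$ consists of the smooth functions on $\Omega$ whose derivatives of every order decay faster than any power of $\vv$.

\begin{theorem}\label{t:existence}
Let $\gamma\in[0,1]$ and $\beta\in[\gamma,1]\setminus\{0\}$. Let $f_0$ be measurable and periodic in $x$, with
\[
0\leq f_0\leq K_0 e^{-\rho\vv^\beta} \ \text{ in } \R^6, \qquad f_0\geq \delta \ \text{ in } B_r(x_m)\times B_r(v_m),
\]
for some $K_0,\rho,\delta,r>0$ and $(x_m,v_m)\in\R^6$.

Then there are $T,\sigma>0$, depending only on $\gamma$, $\beta$, $\rho$, and $K_0$, and a solution $f\in C^\infty((0,T];\cS)$ of \eqref{e:main} with
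\begin{equation}\label{e:bounds}
0< f(t,x,v)\leq K_0 e^{-(\rho-\sigma t)\vv^\beta}, \quad 0<t\leq T.
\end{equation}
It has initial value $f_0$, in the sense that
\begin{equation}\label{e:weak}
\int_{\R^6} f_0\,\phi(0,\cdot)\dd v\dd x + \int_0^T\left(\int_{\R^6}[f(\partial_t+v\cdot\nabla_x)\phi + Q(f,f)\phi]\dd v\dd x\right)\dd t = 0
\end{equation}
for all $\phi\in C^1_{t,x}C^2_v$ with compact support in $[0,T)\times\R^6$.
\end{theorem}

Let us compare this statement with \cite[Theorem 1.1]{ST}, which it contains.
\begin{itemize}
\item For $\gamma=1$, it is assumed in \cite{ST} that $f_0$ has a positive lower bound on a ball above every point $x$. Here, one ball is enough for all $\gamma$.

\item For $\gamma=0$, we allow any $\beta\in(0,1]$, and not only $\beta=1$. The conclusion that $f>0$ everywhere is also an addition.

\item The parameter $\rho$ is missing from the list of dependencies printed in \cite[Theorem 1.1]{ST}, but the $T$ and $\sigma$ obtained there depend on it as well (see \cite[Lemma 3.3]{ST}). We have also corrected a misprinted sign in \eqref{e:weak}.

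\item Our lower bounds are qualitative, which is all that Theorem \ref{t:existence} requires. We do not revisit the uniqueness result \cite[Theorem 1.2]{ST}, a separate statement about H\"older continuous data without vacuum.
\end{itemize}

\subsection{Related work}

For soft potentials ($\gamma<0$), local solutions with large data were constructed in Sobolev spaces in \cite{HeYang, HST2019}, and for bounded measurable data in \cite{HST2020}. The strategy of \cite{ST} is modeled on \cite{HST2020}. Filling of vacuum was proved by a probabilistic method in \cite{HST2019}, and by a chain of barrier arguments in \cite{HSTlower} (for the Boltzmann equation) and \cite{ST}.

Closest in aim to the present article is the recent work of Golding and Henderson \cite{GH} on the Landau--Fermi--Dirac equation with Coulomb potential. They avoid a local theory in high-order Sobolev spaces by combining an artificial viscosity with Schauder's fixed point theorem, and our approximation scheme is of the same kind. Their lower bounds are proved in four steps that alternate transport and diffusion, and their smoothing comes from the regularity theory of linear kinetic equations and a bootstrap.

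Energy estimates and averaging lemmas were used by Chen, Desvillettes, and He \cite{CDH} to prove smoothing for solutions of \eqref{e:main} that already lie in a Sobolev space of high order. For solutions that are only bounded, the previous proofs known to us begin with a H\"older estimate of De Giorgi type, as in \cite{GIMV, HS, Snelson}.

\subsection{Difficulties and proof strategy}

The equation is a kinetic diffusion whose matrix $\bar a^f = A*_v f$ grows with $|v|$, vanishes in vacuum, and is initially only measurable in $x$. We deal with these three difficulties in order.

\subsubsection{Decay}
The barrier $K_0e^{-(\rho-\sigma t)\vv^\beta}$ is taken from \cite{ST}. We use it to define an invariant set for a mollified problem. All approximate solutions then exist on the same interval $[0,T]$, and no continuation argument is needed.

\subsubsection{Spreading of positivity}
We join the initial ball to an arbitrary point by a curve, and slide a single explicit function $\phi$, concentrated near this curve, until it touches the set where lower bounds fail. If $\nabla_v\phi=0$ at the contact point, an upper bound for the diffusion matrix gives a contradiction. If $\nabla_v\phi\neq0$, then a lower bound holds at another velocity above the same $(t,x)$, so the matrix is elliptic and Hopf's barrier applies. This adapts Bony's proof of the strong maximum principle \cite{Bony}. To obtain uniformity in the approximation, we use the idea of half-relaxed limits of Barles and Perthame \cite{BP}.

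\subsubsection{Regularity}
Ignoring weights, let $X$ be the norm controlled by the $H^N$ energy estimate. The worst term in this estimate is $\|\bar a^f\|_{L^2_tH^N}\|\nabla_v f\|_{L^\infty}$. Velocity averages gain half a derivative, so the first factor is at most $X^{1-1/(2N+1)}$. Bernstein's method bounds $\nabla_v f$ by the cube root of $\|\nabla_x f\|_{L^\infty}$, so the second factor is at most $X^{1/(3N-12)}$. For $N\geq14$, the product is sublinear in $X$, and the estimate closes using only the pointwise bounds on $f$. Sublinearity also leaves room to absorb every polynomial loss in $v$.

To our knowledge, this way of closing the estimate is new, although its ingredients are not. The averaging estimate is of the type proved in \cite{Bouchut}, and we derive it by the multiplier method of Jabin, Lin, and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}.

\subsection{Notation}

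Let $Y=\partial_t+v\cdot\nabla_x$ and $\bar a^g = A*_v g$. To a symmetric matrix field $a(t,x,v)$ we associate the coefficients $b_i=\sum_j\partial_{v_j}a_{ij}$ and $c=-\nabla_v\cdot b$, and the operators
\begin{align*}
Q_a u &= \nabla_v\cdot(a\nabla_v u - bu) = \tr(aD_v^2u)+cu,\\
Q_a^* u &= \tr(aD_v^2 u)+2b\cdot\nabla_v u,\\
L_a u &= Yu-\tr(aD_v^2u).
\end{align*}
Thus $Q(f,f)=Q_{\bar a^f}f$, the formal adjoint of $Q_a$ is $Q_a^*$, and the equation $Yu=Q_au$ is the same as $L_au=cu$. We will often use that $L_au\geq0$ at a local maximum of $u$, if $a\geq0$ and the maximum is not attained at the initial time.

The symbol $\partial^\alpha$ denotes a derivative in $(x,v)$, and $H^N=H^N(\Omega)$. The constant $a_\gamma$ is regarded as a function of $\gamma$.

\subsection{Outline of the paper}

Section \ref{s:prelim} collects some standard facts. The approximate solutions are constructed in Section \ref{s:decay}, bounded from below in Section \ref{s:lower}, and shown to be uniformly smooth in Section \ref{s:reg}. We pass to the limit in Section \ref{s:existence}.

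\section{Preliminaries and known results}\label{s:prelim}

\subsection{Coefficient bounds}

Estimates of the following kind go back at least to \cite{DV}.

\begin{lemma}\label{l:coeff}
Let $0\leq g(v)\leq Ke^{-(\rho/2)\vv^\beta}$ on $\R^3$.
\begin{enumerate}
\item[(a)] There is $C=C(\gamma,\beta,\rho,K)$ with $|D^j\bar a^g|\leq C\vv^{\gamma+2-j}$ for $0\leq j\leq3$, and $v\cdot\bar a^gv\leq C\vv^{\gamma+2}$.
\item[(b)] If $g\geq\delta$ on some ball of radius $r$, then $\bar a^g\geq a_\gamma\delta r^3(r/2)^{\gamma+2}I$ on all of $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|D^jA(z)|\leq C|z|^{\gamma+2-j}$, and $\int|v-w|^pg(w)\dd w\leq C\vv^p$ for $p\in[-1,3]$. This bounds the derivatives. The other claims follow from the identity $e\cdot A(z)e=a_\gamma|z|^\gamma|z\times e|^2$. First, it gives $v\cdot A(v-w)v=a_\gamma|v-w|^\gamma|w\times v|^2\leq C\vv^{\gamma+2}\br w^{\gamma+2}$, which completes (a). Next, for $|e|=1$, it gives $e\cdot A(v-w)e\geq a_\gamma d^{\gamma+2}$, where $d$ is the distance from $w$ to the line $v+\R e$. The part of the ball where $d<r/2$ has volume at most $\pi r^3/2$. The rest has volume greater than $r^3$, and (b) follows.
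\end{proof}

\subsection{Interpolation inequalities}

For $g\in\cS$ and $|\alpha|=j\leq N$, the Gagliardo--Nirenberg inequality \cite{Nirenberg} states that $\|\partial^\alpha g\|_{L^{2N/j}}\leq C\|g\|_{H^N}^{j/N}\|g\|_{L^\infty}^{1-j/N}$. With H\"older's inequality, it gives Moser's product estimate
\begin{equation}\label{e:product}
\|\partial^{\alpha'} g\,\partial^{\alpha''}h\|_{L^2}\leq C\left(\|g\|_{H^N}\|h\|_{L^\infty}\right)^{j/N}\left(\|g\|_{L^\infty}\|h\|_{H^N}\right)^{1-j/N}, \quad |\alpha'|=j,\ |\alpha''|=N-j.
\end{equation}
Since $\Omega$ has dimension six, $H^N\subset C^{N-4}$. Interpolating $C^1$ between $L^\infty$ and $C^{N-4}$, we also have, for $N\geq 6$,
\begin{equation}\label{e:sobolev}
\|\nabla_x g\|_{L^\infty}\leq C\|g\|_{H^N}^{1/(N-4)}\|g\|_{L^\infty}^{1-1/(N-4)}.
\end{equation}

\subsection{The linear equation}

From now on, $\chi\in C_c^\infty(\R^3)$ is a fixed function with $0\leq\chi\leq1$ and $\chi=1$ near the origin.

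\begin{lemma}\label{l:linear}
Let $a\geq\eps I$ for some $\eps>0$, and suppose that every $\partial^\alpha a$ is bounded and continuous on $[0,T]\times\Omega$. For $u_0\in\cS$, the problem $Yu=Q_au$, $u(0)=u_0$, has a unique solution $u\in C^1([0,T];\cS)$. Its seminorms are bounded in terms of $\eps$, $T$, $u_0$, and the bounds on the $\partial^\alpha a$.
\end{lemma}

\begin{proof}
For $\nu\in(0,1)$, add $\nu\Delta_xu$ to the right side and replace $v\cdot\nabla_x$ by $\chi(\nu v)v\cdot\nabla_x$. The new equation is uniformly parabolic, with coefficients that are bounded together with their $(x,v)$ derivatives, and so is the equation for $w=\vv^mu$. By the standard $L^2$ theory, there is a solution with $w\in C([0,T];H^k)$ for all $m$ and $k$. In the $H^k$ energy estimate for $w$, the commutators with the transport term are bounded by $C\|w\|_{H^k}^2$, since the derivatives of $\chi(\nu v)v$ are bounded uniformly in $\nu$. The other errors are at most $C\|w\|_{H^k}(\|w\|_{H^k}+\|\nabla_vw\|_{H^k})$, and the dissipation controls $\eps\|\nabla_vw\|_{H^k}^2$. Hence $\frac{\mathrm d}{\mathrm dt}\|w\|_{H^k}^2\leq C\|w\|_{H^k}^2$, with $C$ independent of $\nu$. Now bound $\partial_tu$ from the equation and let $\nu\to0$. The same energy estimate with $m=k=0$ gives uniqueness.
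\end{proof}

\section{Approximate solutions and decay for large velocity}\label{s:decay}

For $\eps\in(0,1)$, let $\chi_\eps(v)=(1-\eps)\chi(\eps v)$, and let $J_\eps$ be convolution in $(x,v)$ with a standard mollifier supported in the ball of radius $\eps$. Define
\begin{equation}\label{e:a-eps}
a_\eps[g]=\chi_\eps\,\bar a^{J_\eps g}+(1-\chi_\eps)I, \qquad f_0^\eps=e^{-\rho\eps}\chi_\eps J_\eps f_0.
\end{equation}
Since $\vv^\beta$ is $1$-Lipschitz, $0\leq f_0^\eps\leq K_0e^{-\rho\vv^\beta}$. Also, $|D^j\chi_\eps|\leq C_j\vv^{-j}$ uniformly in $\eps$. By Lemma \ref{l:coeff}(a), if $0\leq g\leq K_0e^{-(\rho/2)\vv^\beta}$, then $a=a_\eps[g]$ satisfies
\begin{equation}\label{e:a-upper}
|D_v^ja|\leq C_0\vv^{\gamma+2-j}\quad(0\leq j\leq3), \qquad |c|\leq C_0\vv^\gamma,\qquad v\cdot av\leq C_0\vv^{\gamma+2},
\end{equation}
with $C_0$ depending only on $\gamma$, $\beta$, $\rho$, and $K_0$. We set
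\[
\sigma=C_0(1+\rho+\rho^2),\qquad T=\frac\rho{2\sigma},\qquad \Phi(t,v)=K_0e^{-(\rho-\sigma t)\vv^\beta},
\]
so that $\Phi\leq K_0e^{-(\rho/2)\vv^\beta}$ for $t\in[0,T]$.

\begin{proposition}\label{p:approx}
For each $\eps\in(0,1)$, there is $f^\eps\in C^1([0,T];\cS)$ such that, with $a^\eps=a_\eps[f^\eps]$,
\[
Yf^\eps=Q_{a^\eps}f^\eps,\qquad f^\eps(0)=f_0^\eps,\qquad 0\leq f^\eps\leq\Phi.
\]
\end{proposition}

\begin{proof}
Let $\mathcal K=\{g\in C([0,T]\times\Omega):0\leq g\leq\Phi\}$, a closed convex set in the supremum norm. For $g\in\mathcal K$, the matrix $a=a_\eps[g]$ is at least $\eps I$ and equals $I$ for large $|v|$. Each $\partial^\alpha a$ is continuous, with a bound that depends on $\eps$ but not on $g$. Let $u=\mathcal F(g)$ be the solution from Lemma \ref{l:linear} with $u_0=f_0^\eps$.

Writing $\varrho=\rho-\sigma t\in[\rho/2,\rho]$ and using $\beta\leq1$, we compute
\[
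\frac{D_v^2\Phi}\Phi=\left(\varrho^2\beta^2\vv^{2\beta-4}+\varrho\beta(2-\beta)\vv^{\beta-4}\right)v\otimes v-\varrho\beta\vv^{\beta-2}I\leq(\rho^2+\rho)\frac{v\otimes v}{\vv^2}.
\]
With \eqref{e:a-upper} and $\gamma\leq\beta$, this gives $Q_a\Phi\leq\sigma\vv^\gamma\Phi\leq Y\Phi$. Therefore, both $w=u$ and $w=\Phi-u$ satisfy $L_aw\geq cw$ and $w(0)\geq0$, and tend to zero as $|v|\to\infty$. Since $c$ is bounded, $e^{-Ct}w$ cannot have a negative minimum when $C>\sup c$. Hence $u\in\mathcal K$.

The set $\mathcal F(\mathcal K)$ is bounded in $C^1([0,T];\cS)$, so it is precompact in $C([0,T];\cS)$. If $g_j\to g$ in $\mathcal K$, then $a_\eps[g_j]\to a_\eps[g]$ together with all $(x,v)$ derivatives, so every limit point of $\mathcal F(g_j)$ equals $\mathcal F(g)$ by uniqueness. Thus $\mathcal F$ is a continuous map of $\mathcal K$ into itself with precompact image. By Schauder's theorem \cite[Corollary 11.2]{GT}, it has a fixed point.
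\end{proof}

\section{Lower bounds}\label{s:lower}

In this section, we regard $f^\eps$ as a function of $z=(t,x,v)\in\cD=[0,T]\times\R^6$. Call a point of $\cD$ \emph{good} if it has a neighborhood in $\cD$ on which $f^\eps$ is bounded below, for all sufficiently small $\eps$, by a positive constant independent of $\eps$. The set $Z$ of points that are not good is closed.

If $(t_0,x_0,v_*)$ is good for some $v_*$, then $J_\eps f^\eps$ has the same lower bound on a smaller neighborhood. By Lemma \ref{l:coeff}(b) and \eqref{e:a-eps}, there is then $\lambda>0$ with
\begin{equation}\label{e:elliptic}
a^\eps(t,x,v)\geq\lambda I\quad\text{for all $(t,x)$ near $(t_0,x_0)$, all $v\in\R^3$, and all small $\eps$.}
\end{equation}

\begin{proposition}\label{p:lower}
Every point of $(0,T]\times\R^6$ is good. Consequently, for each $\tau\in(0,T)$, there is $\lambda>0$ such that $a^\eps\geq\lambda I$ on $[\tau,T]\times\Omega$ for all small $\eps$.
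\end{proposition}

\begin{proof}
The second claim follows from the first by \eqref{e:elliptic} and the compactness of $[\tau,T]\times\T^3$.

Suppose that $z_1=(t_1,x_1,v_1)\in Z$ with $t_1>0$. Choose a smooth curve $y:[0,T]\to\R^3$ such that $(y,y')$ equals $(x_m,v_m)$ at $t=0$ and $(x_1,v_1)$ at $t=t_1$. By \eqref{e:a-upper}, there is $\Lambda$ such that $\tr a^\eps\leq\Lambda$ for all $\eps$ whenever $|v|\leq1+\max|y'|$. Fix $\kappa>2\Lambda/r^2$, and define
\[
\phi(z)=e^{-\kappa t}\left(r^2-|v-y'(t)|^2\right)-|x-y(t)|^2.
\]
Since $\{\phi\geq0\}$ is compact and $\phi(z_1)>0$, the maximum of $\phi$ over $Z$ is attained at some $z_0=(t_0,x_0,v_0)$, and $\phi(z_0)>0$. For $M\geq1$, let
\[
\psi(z)=\phi(z)-\phi(z_0)-|z-z_0|^4,\qquad w=e^{M\psi}-1.
\]
Then $w(z_0)=0$, and $w<0$ on $Z\setminus\{z_0\}$. With $L=L_{a^\eps}$, we have
\[
Lw=Me^{M\psi}\left(L\psi-M\nabla_v\psi\cdot a^\eps\nabla_v\psi\right).
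\]

We claim that for a suitable $M$ and a small closed ball $B\subset\R^7$ centered at $z_0$, we have $Lw<0$ in $B\cap\cD$ for all small $\eps$. There are two cases.
\begin{itemize}
\item If $v_0=y'(t_0)$, then $L\psi\leq Y\phi+2\Lambda e^{-\kappa t}+C|z-z_0|^2$ near $z_0$. The right side is continuous and independent of $\eps$, and it equals $(2\Lambda-\kappa r^2)e^{-\kappa t_0}<0$ at $z_0$. We may take $M=1$.

\item If $v_0\neq y'(t_0)$, then $\nabla_v\psi(z_0)\neq0$. Moreover, $\phi(t_0,x_0,y'(t_0))>\phi(z_0)$, so the point $(t_0,x_0,y'(t_0))$ is good and \eqref{e:elliptic} holds. Since $L\psi$ is bounded near $z_0$ uniformly in $\eps$, any large $M$ works.
\end{itemize}

If $t_0>0$, shrink $B$ so that it misses $\{t=0\}$. If $t_0=0$, then $\phi(z_0)>0$ implies $(x_0,v_0)\in B_r(x_m)\times B_r(v_m)$, and we shrink $B$ so that $f^\eps\geq\delta/2$ on $B\cap\{t=0\}$ for small $\eps$. Let $\Sigma$ be the compact set of points of $B\cap\cD$ that lie on $\partial B$ or on $\{t=0\}$. Every point of $\partial B\cap\cD$ either is good or has $w<0$. Hence each point of $\Sigma$ has a neighborhood in $\Sigma$ on which either $f^\eps$ (for small $\eps$) or $-w$ is bounded below by a positive constant. Taking a finite subcover, we find $\nu,\delta_1>0$ such that $f^\eps-\nu w\geq\delta_1$ on $\Sigma$ for small $\eps$.

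By \eqref{e:a-upper}, there is $C_1$ independent of $\eps$ with $Lf^\eps\geq-C_1f^\eps$ in $B\cap\cD$. The function $h=e^{C_1t}f^\eps-\nu w$ therefore satisfies $Lh>0$ in $B\cap\cD$, so its minimum over this set is attained on $\Sigma$. We conclude that $e^{C_1t}f^\eps\geq\delta_1+\nu w$ in $B\cap\cD$ for small $\eps$. Since $w(z_0)=0$, the point $z_0$ is good, which is a contradiction.
\end{proof}

\section{Regularity estimates}\label{s:reg}

The goal of this section is the following estimate.

\begin{proposition}\label{p:smooth}
Suppose that $a^\eps\geq\lambda I$ on $[\tau,T]\times\Omega$, where $\lambda>0$ and $0<\tau<\tau'\leq T$. Then each seminorm of $f^\eps(t)$ in $\cS$ is bounded for $t\in[\tau',T]$ by a constant that depends only on the seminorm, $\lambda$, $\tau'-\tau$, $\gamma$, $\beta$, $\rho$, $K_0$, and the torus.
\end{proposition}

Throughout the section, we assume this lower bound and write $f=f^\eps$, $a=a^\eps$, and $L=L_a$. Constants are independent of $\eps$ and of the time $s\in[\tau,T)$ that appears below. By \eqref{e:a-upper}, $|D_v^ja|\leq C\vv^3$ for $0\leq j\leq3$.

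\subsection{A gradient estimate in velocity}

The first lemma is proved by Bernstein's method.

\begin{lemma}\label{l:bernstein}
Let $K=1+\|\nabla_xf\|_{L^\infty([s,T]\times\Omega)}$. Then
\[
(t-s)^{1/2}|\nabla_vf|\leq C\vv^3K^{1/3}\quad\text{in }[s,T]\times\Omega.
\]
\end{lemma}

\begin{proof}
Let $p=\nabla_vf$. Differentiating $Lf=cf$ gives $Lp_i=-\partial_{x_i}f+\tr(\partial_{v_i}a\,D_v^2f)+\partial_{v_i}(cf)$. From the rule $L(gh)=gLh+hLg-2\nabla_vg\cdot a\nabla_vh$ and Young's inequality, we obtain
\begin{align*}
L(\vv^{-6}|p|^2)&\leq\vv^{-6}\left[2K|p|+C\vv^3|p|\left(|D_v^2f|+|p|+1\right)-2\lambda|D_v^2f|^2\right]\\
&\leq2K|p|+C(|p|^2+1),\\
L(f^2)&\leq2cf^2-2\lambda|p|^2\leq C-2\lambda|p|^2.
\end{align*}
For $\mu\geq1$, the function $P=(t-s)\vv^{-6}|p|^2+\mu f^2$ therefore satisfies
\[
LP\leq C_1(K|p|+|p|^2+\mu)-2\lambda\mu|p|^2,
\]
with $C_1$ independent of $\mu$. Choose $\mu=(1+C_1/\lambda)K^{2/3}$. Since $P\geq0$ decays as $|v|\to\infty$, it attains its maximum over $[s,T]\times\Omega$. If this happens at $t=s$, then $\max P\leq C\mu$. Otherwise, $LP\geq0$ at the maximum point, so $\lambda\mu|p|^2\leq C_1(K|p|+\mu)$ there, and thus $|p|\leq CK^{1/3}$ there. In both cases, $\max P\leq CK^{2/3}$.
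\end{proof}

\subsection{An energy estimate with velocity averaging}

Let $\zeta=(k,\eta)$ be the Fourier variable dual to $(x,v)$. Integrals in $\zeta$ include the sum over $k$, normalized so that Plancherel's identity holds. Define
\[
[u]_{N,s}^2=\sup_{s\leq t\leq T}\|u(t)\|_{H^N}^2+\int_s^T\!\!\int\br\zeta^{2N}W(\zeta)|\hat u|^2\dd\zeta\dd t,\qquad W(\zeta)=\br\eta^2+\frac{\br\zeta}{\br\eta^2}.
\]
Below, $L^2_t$ refers to the interval $[s,T]$, and $\|\cdot\|$ is the norm of $L^2([s,T]\times\Omega)$.

\begin{lemma}\label{l:energy}
Let $U\in C^1([s,T];\cS)$ satisfy $U(s)=0$ and
\begin{equation}\label{e:U}
YU=\nabla_v\cdot(a\nabla_vU+F)+G,
\end{equation}
with $F,G\in C([s,T];\cS)$. If $a\leq\Lambda I$ on the support of $U$, with $\Lambda\geq1$, then $[U]_{0,s}\leq C\Lambda(\|F\|+\|G\|)$.
\end{lemma}

\begin{proof}
Let $E=\|F\|+\|G\|$. Testing \eqref{e:U} with $U$ and applying Gr\"onwall's inequality, we have $\sup_t\|U(t)\|_{L^2}+\|\nabla_vU\|\leq CE$. In particular, $H=a\nabla_vU+F$ satisfies $\|H\|\leq C\Lambda E$. In Fourier variables, \eqref{e:U} reads
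\[
\partial_t\hat U-k\cdot\nabla_\eta\hat U=i\eta\cdot\hat H+\hat G.
\]
Let $m(\zeta)=\arctan(k\cdot\eta/|k|)$, with $m=0$ when $k=0$. Then $|m|\leq\pi/2$ and $k\cdot\nabla_\eta m\geq|k|\br\eta^{-2}$. Multiply the equation by $2m\overline{\hat U}$, take real parts, and integrate by parts in $t$ and $\eta$, to obtain
\[
\int_s^T\!\!\int\frac{|k|}{\br\eta^2}|\hat U|^2\dd\zeta\dd t\leq\frac\pi2\|U(T)\|_{L^2}^2+\pi\|\nabla_vU\|\|H\|+\pi\|U\|\|G\|\leq C\Lambda E^2.
\]
The lemma follows, since $W\leq2\br\eta^2+|k|\br\eta^{-2}$.
\end{proof}

\subsection{Derivatives of all orders}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Take a smooth partition of unity $\varphi_n(v)=\varphi(v-n)$, $n\in\Z^3$, with $\varphi$ compactly supported. Let $\tilde\varphi_n(v)=\tilde\varphi(v-n)$, where $\tilde\varphi\in C_c^\infty$ equals $1$ near the support of $\varphi$. Fix an integer $N\geq14$, on which constants may depend, and define
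\[
f_n=\varphi_nf,\qquad\omega_n=e^{\br n^{\beta/2}},\qquad X(s)=1+\sup_{n}\omega_n^{-1}[f_n]_{N,s}.
\]
The function $X$ is nonincreasing, and finite because $f\in C([0,T];\cS)$. The weight $\omega_n$ is chosen to grow faster than any power of $\br n$, but more slowly than $f_n$ decays. Indeed, $f\leq\Phi$ gives
\begin{equation}\label{e:fn-decay}
\|f_n(t)\|_{L^\infty}+\|f_n(t)\|_{L^2}\leq Ce^{-(\rho/2)\br n^\beta},
\end{equation}
and for any $\vartheta\in(0,1)$ and $q>0$, we have $\omega_n^\vartheta e^{-(1-\vartheta)(\rho/2)\br n^\beta}\leq C_{\vartheta,q}\br n^{-q}$. In the first three steps, $s$ is fixed and $X=X(s)$.

\medskip
\noindent\emph{Step 1: Interpolation.} Interpolating between \eqref{e:fn-decay} and $[f_n]_{N,s}\leq\omega_nX$, we obtain
\begin{align}
\|\nabla_xf_n\|_{L^\infty([s,T]\times\Omega)}&\leq C\br n^{-7}X^{1/(N-4)},\label{e:i1}\\
\|f_n\|_{L^2_tH^N}&\leq C\br n^{-7}X^{1-1/(4N+1)},\label{e:i2}\\
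\|\partial^\alpha f_n\|_{L^2_{t,x}H^{-1}_v}&\leq C\br n^{-7}X^{1-1/(2N+1)},\quad|\alpha|\leq N.\label{e:i3}
\end{align}
Here \eqref{e:i1} comes from \eqref{e:sobolev}. The other two come from H\"older's inequality in $(t,\zeta)$, using $W\geq\br\zeta^{1/2}$ for \eqref{e:i2} and $W\geq\br\zeta\br\eta^{-2}$ for \eqref{e:i3}. Summing in $n$, we see that \eqref{e:i1} and \eqref{e:i2} also hold for $f$, without the factor $\br n^{-7}$. In particular, Lemma \ref{l:bernstein} gives
\begin{equation}\label{e:third}
(t-s)\|\nabla_vf_n(t)\|_{L^\infty}\leq C\br n^3X^{1/(3N-12)},\quad s\leq t\leq T.
\end{equation}

\medskip
\noindent\emph{Step 2: The coefficients.} For $j=0,1$ and $l\in\Z^3$, the function $w\mapsto\tilde\varphi_l(w)D^jA(v-w)$ has norm at most $C\vv^3\br l^3$ in $H^1(\R^3)$. Therefore, for $|\alpha|\leq N$,
\[
|D_v^j\partial^\alpha\bar a^f(t,x,v)|=\Big|\sum_l(D^jA*_v\partial^\alpha f_l)(t,x,v)\Big|\leq C\vv^3\sum_l\br l^3\|\partial^\alpha f_l(t,x,\cdot)\|_{H^{-1}_v}.
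\]
We take the $L^2_{t,x}$ norm and apply \eqref{e:i3}. Since $\bar a^{J_\eps f}=J_\eps\bar a^f$ and the derivatives of $\chi_\eps$ are bounded uniformly in $\eps$, the result is
\begin{equation}\label{e:half}
\|\tilde\varphi_na\|_{L^2_tH^N}+\|\tilde\varphi_nb\|_{L^2_tH^N}\leq C\br n^3X^{1-1/(2N+1)}.
\end{equation}
Recall also that $|\tilde\varphi_na|+|\tilde\varphi_nb|\leq C\br n^3$.

\medskip
\noindent\emph{Step 3: The energy estimate.} Multiplying the equation $Yf=Q_af$ by $\varphi_n$, we find
\[
Yf_n=\nabla_v\cdot(a\nabla_vf_n+F_0)+G_0,\qquad F_0=-(2a\nabla\varphi_n+b\varphi_n)f,\qquad G_0=fQ_a^*\varphi_n.
\]
For $|\alpha|=N$, the function $U=(t-s)\partial^\alpha f_n$ then solves \eqref{e:U} with
\[
F=(t-s)\left([\partial^\alpha,a]\nabla_vf_n+\partial^\alpha F_0\right),\qquad G=\partial^\alpha f_n+(t-s)\left([Y,\partial^\alpha]f_n+\partial^\alpha G_0\right).
\]
The commutator $[Y,\partial^\alpha]f_n$ is a sum of derivatives of $f_n$ of order $N$. The terms $F_0$ and $G_0$ are products of $f$ with localized coefficients. By \eqref{e:product}, \eqref{e:i2}, and \eqref{e:half}, we have
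\begin{equation}\label{e:easy}
\|\partial^\alpha F_0\|+\|G\|\leq C\br n^3X^{1-1/(4N+1)}.
\end{equation}
The remaining commutator is a sum of terms $\partial^{\alpha'}(\tilde\varphi_na)\,\partial^{\alpha''}\nabla_vf_n$ with $|\alpha'|=j\geq1$ and $|\alpha''|=N-j$. Let
\[
\kappa=\frac1{2N+1}-\frac1{3N-12},\qquad\theta=1-\frac\kappa N.
\]
Since $N\geq14$, we have $\kappa>0$ and $1-1/(4N+1)\leq\theta<1$. We apply \eqref{e:product} and H\"older's inequality in $t$, followed by \eqref{e:half}, \eqref{e:third}, and $\|\nabla_vf_n\|_{L^2_tH^N}\leq C\omega_nX$:
\begin{align*}
\|(t-s)&\partial^{\alpha'}(\tilde\varphi_na)\,\partial^{\alpha''}\nabla_vf_n\|\\
&\leq C\left(\|\tilde\varphi_na\|_{L^2_tH^N}\|(t-s)\nabla_vf_n\|_{L^\infty}\right)^{j/N}\left(\|\tilde\varphi_na\|_{L^\infty}\|\nabla_vf_n\|_{L^2_tH^N}\right)^{1-j/N}\\
&\leq C\left(\br n^6X^{1-\kappa}\right)^{j/N}\left(\br n^3\omega_nX\right)^{1-j/N}\\
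&\leq C\br n^6\omega_n^{1-1/N}X^\theta.
\end{align*}
Together with \eqref{e:easy} and Lemma \ref{l:energy} for $\Lambda=C\br n^3$, this gives
\[
[(t-s)\partial^\alpha f_n]_{0,s}\leq C\br n^9\omega_n^{1-1/N}X^\theta\leq C\omega_nX^\theta.
\]
We sum over $|\alpha|=N$, and bound the contribution of the frequencies $|\zeta|\leq1$ by \eqref{e:fn-decay}. Restricting to times $t\geq s'$, we arrive at
\begin{equation}\label{e:sublinear}
X(s')\leq\frac C{s'-s}X(s)^\theta,\quad\tau\leq s<s'\leq T.
\end{equation}

\medskip
\noindent\emph{Step 4: Conclusion.} Let $q=1/(1-\theta)$ and $S=\sup_{\tau<s\leq T}(s-\tau)^qX(s)$, which is finite. Since $q-1=q\theta$, inequality \eqref{e:sublinear} with $s=(\tau+s')/2$ gives
\[
(s'-\tau)^qX(s')\leq C\left[(s-\tau)^qX(s)\right]^\theta\leq CS^\theta.
\]
Hence $S\leq CS^\theta$, and so $S\leq C$. It follows that $\|f_n(t)\|_{H^N}\leq C(\tau'-\tau)^{-q}\omega_n$ for $t\in[\tau',T]$. One more interpolation with \eqref{e:fn-decay} shows that $\|f_n(t)\|_{H^{N-1}}$ decays faster than any power of $\br n$, uniformly in $\eps$ and $t\in[\tau',T]$. Since $N\geq14$ was arbitrary, the proposition follows.
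\end{proof}

\section{Existence}\label{s:existence}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Let $T$, $\sigma$, and $f^\eps$ be as in Section \ref{s:decay}. By Propositions \ref{p:lower} and \ref{p:smooth}, for each $\tau\in(0,T)$, the functions $f^\eps$ with $\eps$ small are bounded in $C([\tau,T];\cS)$. Then $|\partial^\alpha a^\eps|\leq C_{\alpha,\tau}\vv^3$ for $t\geq\tau$, and the equation shows that they are bounded in $C^1([\tau,T];\cS)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $\eps\to0$ along which $f^\eps\to f$ in $C([\tau,T];\cS)$ for every $\tau>0$.

Along this sequence, $a^\eps\to\bar a^f$ locally uniformly in $(0,T]\times\Omega$, together with all $(x,v)$ derivatives. Thus $f$ solves \eqref{e:main} for $t>0$. The map $(g,u)\mapsto Q_{\bar a^g}u$ is bilinear and continuous from $\cS\times\cS$ to $\cS$, so the equation gives $f\in C^\infty((0,T];\cS)$ by induction on the number of time derivatives. The bounds \eqref{e:bounds} follow from Propositions \ref{p:approx} and \ref{p:lower}.

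Finally, for a test function $\phi$ as in the theorem, integration by parts gives
\[
\int_{\R^6}f_0^\eps\,\phi(0,\cdot)\dd v\dd x+\int_0^T\int_{\R^6}f^\eps\left(Y\phi+Q^*_{a^\eps}\phi\right)\dd v\dd x\dd t=0.
\]
We have $f_0^\eps\to f_0$ in $L^1_{\rm loc}$. The second integrand is supported in a fixed compact set, is bounded uniformly in $\eps$ by \eqref{e:a-upper}, and converges pointwise for $t>0$. We may therefore pass to the limit. Since $\int fQ^*_{\bar a^f}\phi\dd v=\int Q(f,f)\phi\dd v$ for $t>0$, we obtain \eqref{e:weak}.
\end{proof}

\end{document}
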